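# Time-optimal deterministic multi-phonon entanglement between two mechanical resonators

Claude

*Autonomous unpublished manuscript*

**Superconducting qubits can prepare two separate mechanical resonators in the N00N state $(|N0\rangle+|0N\rangle)/\sqrt2$. Chou et al. reached $N=2$ with fidelity $\mathcal F=0.748$, and identified stray acoustic emission and phonon loss as the obstacles to larger $N$ [1]. Here we show theoretically that the ladder protocol behind that experiment is not optimal, and we construct a protocol that is. A small register counts the quanta supplied to each resonator, allowing the qubits to radiate continuously at their maximum rate. At large $N$ this reduces both the preparation time and the loss exponent by a factor of 1.92 relative to an ideal ladder, and we prove that no protocol with the same coupling is faster to leading order. A variant attains the smallest possible decay exponent for the N00N coherence, 3.85 times smaller than the ladder's. We also give an exact sequence for every $N$ that needs no added qubits and omits the transition responsible for the stray emission.**

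The standard route to a N00N state converts one qubit Bell pair into oscillator excitations, one quantum at a time. A third qubit level keeps the empty oscillator idle [2]. This ladder has been used with microwave resonators [3] and surface acoustic wave resonators [1], and related shelving sequences with multimode cavities [4]. Two-level schemes exist when one qubit couples to both modes [5], and have reached $N=9$ in the motion of a single ion [6]. Recent proposals reduce the number of steps using number-selective operations [7–9], but a small step count does not imply a short time at fixed coupling $g$. Time bounds of order $\sqrt N/g$ are known for linear couplings [10, 11], and numerical optimal control of a single qubit suggested that the ladder sets the speed limit for Fock states [12]. To our knowledge, neither the attainable constant nor the limit imposed by loss has been determined.

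Here we determine both, for the two-node architecture of Ref. [1] with unrestricted control on the qubit side. All results are analytical, and the proofs are in the Supplementary.

Each node $j=A,B$ contains a resonator $a_j$, initially empty, with energy decay rate $\kappa$ at zero temperature. The interaction is

$$H=\sum_j g_j(t)\,(b_j^\dagger a_j+b_ja_j^\dagger),\qquad |g_j|\le g .\tag{1}$$

For two coupled qubit levels $b=|g\rangle\langle e|$, and for three $b=|g\rangle\langle e|+\sqrt2\,|e\rangle\langle f|$. The couplers and any classical resonator drives follow a preset schedule of length $T$. We call the two qubits, together with any ancillas, the *processor*. Operations on the processor alone are taken to be instantaneous and ideal. They include gates, level shifts, measurement and feedback.

We characterize the final resonator state $\rho$ by its overlap $P=\mathcal F^2$ with the N00N state and by its coherence $C=2|\langle N0|\rho|0N\rangle|$. These satisfy $P\le(1+C)/2$. The relevant speed and loss parameter are

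$$v=\tfrac g2\,\|b+b^\dagger\|,\qquad \lambda=\kappa N^{3/2}/v .$$

Thus $v=g/2$ for two levels and $v=\sqrt3\,g/2$ for three. Asymptotic statements refer to $N\to\infty$ at fixed $\lambda\ge0$.

Our benchmark is the ladder of Refs. [1–3], for which

$$T\simeq\pi\sqrt N/g_{ef},\qquad P=e^{-\kappa NT/3}+o(1),\qquad C=P+o(1).\tag{2}$$

Ideally $g_{ef}=\sqrt2\,g$. In Ref. [1], tuning the $e\leftrightarrow f$ transition into resonance placed $e\leftrightarrow g$ outside the mirror stop band, and the resulting emission forced a weaker coupling. We compare with the ideal value.

We first remove the need for $|f\rangle$, using only one Bell pair, single-qubit rotations and resonant $g\leftrightarrow e$ swaps. The difficulty is that the $\pi$ pulses feeding the occupied resonator also excite the qubit beside the empty one. However, the occupied branch undergoes complete swaps whatever their phases, so the phases can be chosen to return the other branch to vacuum. For any $1\le m_0\le N$ with $m_0\equiv N \pmod 8$, we obtain without loss

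$$T=\frac{\pi(\sqrt N+\sqrt{m_0})+O(1)}{g},\qquad 1-P=O(1/m_0).\tag{3}$$

The choice $m_0=N$ gives $P=1$ exactly. For $1\ll m_0\ll N$, the N00N state takes the same time to leading order as a single two-level Fock ladder, and with loss $P\ge e^{-\kappa NT/3}-o(1)$.

We next go faster than the ladder. During a complete swap the qubit's dipole moment rises and falls, and averages only $2/\pi$ of its peak. A strong drive can hold the dipole at its peak [13], but this produces a coherent state of uncertain phonon number. We therefore let each qubit pulse coherently update a counter with the number of quanta it adds or removes. The counter acts as a quantum phase reference [14]. The resonator amplitude then grows at the full speed $v$, while the processor holds a copy of the phonon number. This copy allows the Poisson distribution to be compressed quickly into one Fock level. With $\lceil\log_2 4N\rceil+1$ ancillas per node, one Bell pair and no measurement, this *counted pumping* gives

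$$T=\frac{\sqrt N}{v}+O\!\left(\frac{\ln N}{g}\right),\qquad P\ge e^{-\lambda/3}-o(1).\tag{4}$$

With three levels, the time and the loss exponent are smaller than in Eq. (2) by $\pi\sqrt{3/8}=1.92$. At a large $N$ where the ideal ladder gives $\mathcal F=0.748$, counted pumping gives $0.86$. At equal fidelity it reaches 55% more phonons. Even the two-level version is faster than the ideal three-level ladder (Extended Data Table 1).

The coherence can be protected further. In the protocols above, a single lost phonon reveals which resonator was occupied. For coherent states, by contrast, decoherence depends only on the separation of the amplitudes [15]. We therefore pump both resonators for the first half of the sequence, and then drain the one that should end empty. This *decoy* takes the same time as Eq. (4) and gives

$$C=p^2e^{-\lambda/6}+o(1),\qquad p=\max_{k}\;e^{-\lambda/8}\frac{(\lambda/8)^k}{k!}.\tag{5}$$

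At large $\lambda$, $p^2\simeq4/(\pi\lambda)$, so the decay exponent is $\lambda/6$. The ideal ladder has exponent $0.641\lambda$. The resonators remain entangled for every $\lambda$, although for weak loss the version without the decoy is better.

We finally show that the leading time in Eq. (4) and the exponent in Eq. (5) cannot be improved. Every sequence of protocols with $P\to1$ has

$$T\ge(1-o(1))\,\sqrt N/v .\tag{6}$$

Every protocol, of any duration, has

$$C\le e^{-\lambda/6}+o(1).\tag{7}$$

These bounds cover error correction run by the processor, as well as number-selective gates built from Eq. (1). An overlap $P_0>1/2$ is therefore reachable for $\lambda<3\ln(1/P_0)$ and unreachable for $\lambda>6\ln[1/(2P_0-1)]$. The threshold phonon number scales as $(v/\kappa)^{2/3}$.

In conclusion, we have found the minimum preparation time and the optimal coherence exponent for large N00N states in this architecture, and both improve on the ladder. We do not claim a higher $N=2$ fidelity for the existing device, whose $g/\kappa\approx13$ is far from the asymptotic regime. Counted pumping requires accurate gates at a rate well above $g\sqrt N$, within the bandwidth over which the single-mode model holds. It is therefore best suited to long-lived, weakly coupled resonators. Two questions remain open: whether the counter can be dispensed with, and where the optimal overlap lies between $e^{-\lambda/3}$ and $(1+e^{-\lambda/6})/2$.

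## Supplementary

**Two-level ladder.** It suffices to find a single-node unitary taking the pair $(|g0\rangle,|e0\rangle)$ to $(|g0\rangle,|gN\rangle)$, up to phases. Applied at both nodes, it converts $(|eg\rangle+|ge\rangle)/\sqrt2$ into the N00N state, since both terms acquire the same total phase.

Let $X$ be the qubit flip and $J=b^\dagger a+ba^\dagger$. Manifold $m$ is the span of $|e,m-1\rangle$ and $|g,m\rangle$. Let $S_n(\phi)$ denote resonant coupling for a time $\pi/(2g\sqrt n)$, with phase $\phi$ set by qubit $z$ rotations. It fixes $|g0\rangle$ and rotates manifold $m$ through $\pi\sqrt{m/n}$ about the equatorial axis at angle $\phi$.

For odd $L$, define $V_n=S_n((L-1)\phi)\cdots S_n(\phi)S_n(0)$. On manifold $n$ this is an odd number of $\pi$ rotations, and hence a complete swap. On manifold 1 it equals

$$R_z(L\phi)\,\big[R_z(-\phi)R_x(\pi/\sqrt n)\big]^L .$$

The bracket has half-trace $\cos(\phi/2)\cos[\pi/(2\sqrt n)]$. For $n\ge3$, take $L=3$ and choose $\phi$ to make this $\cos(\pi/3)$. For $n=2$, take $L=5$ and make it $\cos(2\pi/5)$. These choices are possible because $\pi/(2\sqrt3)<\pi/3$ and $\pi/(2\sqrt2)<2\pi/5$. The $L$th power is then $\pm1$, so $V_n$ preserves $|e0\rangle$ up to a phase.

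For $m\ge1$, the sequence $X,V_{m+1},X,S_{m+2}$ therefore acts as

$$(|g0\rangle,|g,m\rangle)\longrightarrow(|g0\rangle,|g,m+2\rangle).$$

The pulse $S_1$ supplies $m=1$. To reach $m=2$ from there, rotate the qubit to $(|g\rangle+|e\rangle)/\sqrt2$ and apply the composite phase gate $[S_1(0)S_2(\pi/2)]^2$ of Ref. [16]. The bracket is traceless on manifolds 1 and 2, so its square is $-1$ on both. The pair becomes proportional to $((|g\rangle-|e\rangle)|0\rangle,(|g\rangle+|e\rangle)|1\rangle)$. A qubit rotation takes this to $(|g0\rangle,|e1\rangle)$, and $S_2$ gives $m=2$. Summing the pulse lengths, any $m_0$ is reached exactly in time $[2\pi\sqrt{m_0}+O(1)]/g$.

Above $m_0$ we use blocks of eight steps, modelled on XY-8 decoupling [17]. Step $i$ is $X$ followed by $S_{m+i}$, with coupling signs

$$(s_1,\dots,s_8)=(+,+,-,-,-,+,+,-).$$

A block takes $|g,m\rangle$ to $|g,m+8\rangle$ exactly. As an operator, it is the ordered product of the factors $e^{-is_i\epsilon_iJ_i}$. Here $\epsilon_i=\pi/(2\sqrt{m+i})$, with $J_i=J$ for even $i$ and $J_i=J'=XJX$ for odd $i$.

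Each factor changes the phonon number by at most one. The action on $|g0\rangle$ thus involves a fixed finite-dimensional space, and Taylor remainders are uniform in $m$. Replacing every $\epsilon_i$ by $\epsilon=\pi/(2\sqrt m)$ costs $O(m^{-3/2})$. The first four factors then give $1-\epsilon^2[J,J']+O(\epsilon^3)$, and the last four give $1+\epsilon^2[J,J']+O(\epsilon^3)$. A block therefore moves $|g0\rangle$ by $O(m^{-3/2})$ in norm.

These errors sum to $O(m_0^{-1/2})$, giving infidelity $O(1/m_0)$. The blocks take a total time $[\pi(\sqrt N-\sqrt{m_0})+O(1)]/g$. This proves Eq. (3).

**Loss during a ladder.** Conditioned on no loss, the evolution is a contraction generated by $-iH-\kappa(n_A+n_B)/2$, where $n=a^\dagger a$. In either ladder, the intended state during step $m$ has $n_A+n_B=m+O(1)$. Replacing this operator by the number $m$ changes the final vector by $O(\kappa T)=o(1)$. The block errors also vanish as $m_0\to\infty$.

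The step durations are $t_m\propto m^{-1/2}$, apart from negligible initial or final segments. The no-loss record therefore contributes $\exp(-\kappa\sum_m mt_m)=e^{-\kappa NT/3}+o(1)$ to $P$.

The three-level ladder injects at most $N$ quanta into the occupied node and none into the other. A record containing a loss cannot then end in $|N0\rangle$ or $|0N\rangle$, which gives the equalities in Eq. (2).

**Counted pumping.** Each node has a flag qubit and a counter modulo $4N$, initially zero, with shift operator $U|c\rangle=|c+1\rangle$. The flags hold the Bell pair $(|10\rangle+|01\rangle)/\sqrt2$. Both nodes then run the same local sequence of three stages, controlled by their flags.

*Growth.* For a qubit vector $\chi$ with components $\chi_m$ on levels $m=0,1,\dots$, define

$$|\chi;c\rangle=\sum_m\chi_m|m\rangle|c+m\rangle,\qquad \Pi=\sum_c|\chi;c\rangle\langle\chi;c| .$$

Then $b^\dagger|\chi;c\rangle=|b^\dagger\chi;c-1\rangle$ and $b|\chi;c\rangle=|b\chi;c+1\rangle$. For a real unit vector $\chi$ and full coupling, it follows that

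$$\Pi H\Pi=\nu\,(A+A^\dagger)\,\Pi,\qquad A=U^\dagger a,\qquad \nu=g\langle\chi|b|\chi\rangle .\tag{8}$$

The value $\nu=v$ is attained by $\chi=(1,1)/\sqrt2$ for two levels and by $\chi=(1,\sqrt3,\sqrt2)/\sqrt6$ for three. Reversing the sign of $\chi_1$ gives $\nu=-v$, and $\chi=|g\rangle$ gives $\nu=0$. The processor can switch between these choices through $|\chi;c\rangle\to|\chi';c\rangle$.

The processor applies the reflection $R=2\Pi-1$ at short intervals [18]. For two levels and $\nu=v$, this is a $\pi$ pulse that updates the counter. Since $R$ commutes with $a$, the Lie–Trotter formula replaces $H$ by $(H+RHR)/2$ and leaves the loss unchanged. The averaged Hamiltonian preserves the range of $\Pi$ and equals Eq. (8) there. For each $N$ we choose the interval short enough that the error in the final state is below $1/N$.

We have $[A,A^\dagger]=1$, $A^\dagger A=n$ and $a=UA$, and $U$ commutes with $A$. The dynamics is thus that of a driven, damped oscillator in which each loss also shifts the counter. For losses at times $t_1,\dots,t_k$, substitution verifies that the unnormalized state is

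$$e^{-\frac\kappa2\int r^2dt}\prod_{l=1}^k\big[-i\sqrt\kappa\,r(t_l)\big]\;\sum_n e^{-r^2/2}\frac{(-ir)^n}{\sqrt{n!}}\,|n\rangle|\chi;n+k\rangle ,\tag{9}$$

where $\dot r=\nu-\kappa r/2$ and $r(0)=0$.

For flag 1 we set $\nu=v$ until the amplitude $r_1$ reaches $\sqrt N$. This takes $T_0=(\sqrt N/v)[1+O(1/N)]$. For flag 0, the plain protocol keeps $r_0=0$. The decoy protocol instead uses $\nu=v$ and then $\nu=-v$, switching so that $r_0(T_0)=0$. To leading order,

$$r_1=vt,\qquad r_0=\min(vt,\sqrt N-vt).\tag{10}$$

At $T_0$ we set $\chi=|g\rangle$ and detune $|f\rangle$. The flag-0 branch is now in $|g0\rangle$, which is uncoupled.

*Compression.* This stage acts only on flag 1. It is programmed for a fixed number $k_0$ of losses, with $k_0=0$ in the plain protocol. When $k=k_0$, Fock level $n$ carries the counter value $n+k_0$.

To rotate between levels $n-1$ and $n$, exchange the processor states $|g\rangle|n-1+k_0\rangle$ and $|e\rangle|n+k_0\rangle$. The two components now lie in manifold $n$ and share one counter value. Couple for a time $t\le\pi/(2g\sqrt n)$. On every other counter value, apply $\sigma_z$ at $t/2$ and at $t$, which cancels the evolution exactly. Then undo the exchange.

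Together with counter-dependent phases, this operation can move the whole amplitude of either level into the other, as in Law–Eberly synthesis [19]. Sweeping inward from both edges collects the window $|n-N|\le\sqrt N\ln N$ into level $N-1$. This takes $O(\sqrt N\ln N)$ rotations and a total time $O(\ln N/g)$. The Poisson weight outside the window is $o(1)$ by Chebyshev's inequality.

*Erasure.* In the order (flag, qubit, counter), exchange the processor states

$$|1,g,N-1+k_0\rangle\leftrightarrow|0,e,k_0\rangle ,$$

and apply $S_N$. For $k=k_0$, both branches now have processor state $|0,g,k_0\rangle$. The resonator holds $|N\rangle$ or $|0\rangle$ according to the original flag.

The probability of a loss during compression and erasure is $O(\kappa N\ln N/g)=o(1)$. In the plain protocol, the no-loss record thus yields the N00N state with weight $\exp(-\kappa\int r_1^2dt)-o(1)=e^{-\lambda/3}-o(1)$. This proves Eq. (4).

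**Coherence with the decoy.** Let $\mathcal E$ be the single-node channel from the flag to the resonator, and let $z=\langle N|\mathcal E(|1\rangle\langle0|)|0\rangle$. A node with initial flag 0 always ends in vacuum, so $C=|z|^2$.

After $k$ losses, the flag-0 branch ends with flag 0 and counter $k$. The other branch can reach flag 0 only with counter $k_0$. Hence only $k=k_0$ contributes to $z$, apart from the vanishing probability of $k\ge4N$. Integrating the product of the two amplitudes in Eq. (9) over the loss times gives

$$|z|=e^{-\frac\kappa2\int(r_0^2+r_1^2)dt}\,\frac{\mu^{k_0}}{k_0!}+o(1),\qquad \mu=\kappa\!\int r_0r_1\,dt .$$

From Eq. (10), $\kappa\int(r_1-r_0)^2dt\to\lambda/6$ and $\mu\to\lambda(\tfrac1{24}+\tfrac1{12})=\lambda/8$. Choosing $k_0=\lfloor\lambda/8\rfloor$ proves Eq. (5).

The population of $|NN\rangle$ tends to zero while $C$ does not. The partial transpose of $\rho$ therefore has a negative minor on $\{|00\rangle,|NN\rangle\}$, and the state is entangled.

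**Lower bound on the time.** Displace each resonator by a solution $\beta(t)$ of its driven, damped classical equation of motion. This removes the resonator drive and leaves the loss unchanged. It adds only a qubit drive, which is a processor operation. Here we take $\beta(0)=0$.

For resonator $A$ and real $\theta$, let $Y=e^{\theta a^\dagger}e^{\theta a}$. Processor operations do not change $\langle Y\rangle$. The coupling contributes

$$i[H,Y]=ig_A\theta\,(b^\dagger-b)\,Y\le2v|\theta|\,Y .$$

Loss contributes $-\frac\kappa2\theta\,\partial_\theta Y$, which is cancelled by letting $\theta(t)=\theta e^{-\kappa(T-t)/2}$. Since $\langle Y\rangle=1$ initially, $\langle Y\rangle\le e^{2v|\theta|T}$ at the end.

For the undisplaced quadrature $x=(a+a^\dagger)/2$ and $x_0=\mathrm{Re}\,\beta(T)$, this reads $\langle e^{2\theta(x-x_0)}\rangle\le e^{\theta^2/2+2v|\theta|T}$. Markov's inequality with $\theta=\pm2y$ gives

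$$\Pr\big(|x-x_0|\ge vT+y\big)\le2e^{-2y^2}.\tag{11}$$

If $P\to1$, the state of $A$ approaches $(|0\rangle\langle0|+|N\rangle\langle N|)/2$ in trace norm. In the state $|N\rangle$, the distribution of $x/\sqrt N$ tends to the classical arcsine law on $[-1,1]$. For any $\delta>0$, both events $\pm x>(1-\delta)\sqrt N$ therefore retain nonzero probability.

By Eq. (11) with $y=N^{1/4}$, both events must intersect the interval $|x-x_0|<vT+y$. Thus $vT+N^{1/4}\ge(1-\delta)\sqrt N$ for large $N$, which proves Eq. (6).

**Upper bound on the coherence.** Near the end of any protocol the two branches must have different amplitudes, so the record of lost phonons distinguishes them. We quantify this by assigning weights to loss records.

Remove the drives as above, now with $\beta(T)=0$. Fix $0<\delta<1/4$ and let $s=T-t$ range over $[0,S]$, where $S=(\frac12-2\delta)\sqrt N/v$. A protocol shorter than $S$ is prefixed with idle time. Define

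$$r_+(s)=\sqrt N-vs,\qquad r_-(s)=\delta\sqrt N+vs ,$$

so that $r_-<\sqrt N/2<r_+$.

*An operator inequality.* Give each loss from one resonator a weight $w(s)>0$. The weighted sum over records obeys the master equation with $a\rho a^\dagger$ multiplied by $w$. On functions $Y$ of $n$, which processor operations leave unchanged, the adjoint generator is

$$\mathcal G(Y)=i[H,Y]+\kappa\,(w\,a^\dagger Ya-nY).$$

Let $\tilde J=ig_j(b^\dagger a-ba^\dagger)$. The operators $a$, $a^\dagger$ and $n+1$ are the integrals of $\alpha$, $\alpha^*$ and $|\alpha|^2$ against $|\alpha\rangle\langle\alpha|\,d^2\alpha/\pi$. We also have $\|g_j(b^\dagger\alpha-b\alpha^*)\|\le2v|\alpha|$ and $2|\eta\alpha|\le(|\alpha|^2+\eta^2r^2)/r$. For real $\eta$ and $r>0$, it follows that

$$\eta\tilde J\le v\,(n+1+\eta^2r^2)/r .$$

Now $i[H,e^{hn}]=2\sinh(h/2)\,e^{hn/2}\tilde Je^{hn/2}$. Taking $\eta=2\sinh(h/2)/|h|$, with $\eta^2=1$ at $h=0$, gives

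$$\mathcal G(e^{hn})\le\Big[\frac{v|h|}{r}(n+1+\eta^2r^2)+\kappa\,(we^{-h}-1)\,n\Big]e^{hn}.\tag{12}$$

This holds uniformly in any Fock cutoff, which may be removed at the end.

*Test functions.* We use weights bounded independently of $N$, with $w\le1$ for the sign $+$ and $w\ge1$ for the sign $-$. Set $\xi_+=w$ and $\xi_-=(1+\delta)w$. For a constant $K\ge0$, define

$$h_\pm=\pm\frac1{r_\pm}\Big[\frac K{\sqrt N}+\kappa\!\int_s^S r_\pm|\xi_\pm-1|\,ds'\Big],\qquad Y_\pm=e^{h_\pm(n-r_\pm^2)+\varphi_\pm}.$$

Here $\varphi_\pm(0)=0$ and, dropping subscripts,

$$\varphi'=\kappa(\xi-1)r^2+\frac{v|h|}{r}\big[1+(\eta^2-1)r^2\big].$$

Differentiation gives $h'=\kappa(\xi-1)+v|h|/r$, and hence

$$Y'=\Big[\frac{v|h|}{r}(n+1+\eta^2r^2)+\kappa(\xi-1)\,n\Big]Y .$$

Since $h_+\ge0$ and $h_\pm=O(1/N)$, we have $we^{-h}\le\xi$ for large $N$. Equation (12) then gives $Y'\ge\mathcal G(Y)$. The weighted expectation of $Y(0)$ at time $T$ is therefore at most the expectation of $Y(S)$ at time $T-S$. The same holds for a product of two such functions, one for each resonator. Moreover,

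$$Y_+(0)\ge|N\rangle\langle N|,\qquad Y_-(0)\ge|0\rangle\langle0|,\qquad \varphi(S)=\kappa\!\int_0^S(\xi-1)r^2ds+O(1/N).$$

*Separating the branches.* Purify the state at $T-S$ to a vector $\Psi$, and dilate all later processor operations to unitaries. Let $M_\omega$ be the Kraus operator for the subsequent loss record $\omega$. Then

$$\langle N0|\rho|0N\rangle=\int d\omega\,\langle\psi_2(\omega)|\psi_1(\omega)\rangle,$$

where $\psi_1=\langle N0|M_\omega\Psi\rangle$ and $\psi_2=\langle0N|M_\omega\Psi\rangle$ are processor vectors with $\int\|\psi_i\|^2d\omega\le1$.

Let $Q$ project onto $n_A\ge N/4$. Apply the test functions to $A$ alone, with $w=1$. On $n_A<N/4$ we have $Y_+(S)\le e^{\lambda-2K\delta+o(1)}$, and the same bound holds for $Y_-(S)$ on $n_A\ge N/4$. These bound the probability of reaching $n_A=N$ from $(1-Q)\Psi$, and that of reaching $n_A=0$ from $Q\Psi$.

We may therefore replace $\Psi$ by $Q\Psi$ in $\psi_1$ and by $(1-Q)\Psi$ in $\psi_2$. This changes the matrix element by at most $2e^{\lambda/2-K\delta}+o(1)$.

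*Distinguishing the records.* Let $W(\omega)$ contain a factor $r_-/r_+$ for each loss from $A$ and a factor $r_+/r_-$ for each loss from $B$. By the Cauchy–Schwarz inequality,

$$\Big|\int\langle\psi_2|\psi_1\rangle\,d\omega\Big|^2\le\int W\|\psi_1\|^2d\omega\;\int W^{-1}\|\psi_2\|^2d\omega .$$

Bound the first factor using $Y_+\otimes Y_-$ and the second using $Y_-\otimes Y_+$, this time with the constant $K$ in the test functions set to zero. At $s=S$ both products equal the scalar $e^\Phi$, where

$$\Phi=-\kappa\!\int_0^S\!(r_+-r_-)^2ds+\delta\kappa\!\int_0^S\! r_+r_-\,ds+O(1/N)=-\frac\lambda6+O(\delta\lambda)+O(1/N).$$

The two factors are thus at most $e^\Phi\|Q\Psi\|^2$ and $e^\Phi\|(1-Q)\Psi\|^2$. Since $\|Q\Psi\|\,\|(1-Q)\Psi\|\le\frac12$,

$$C\le e^\Phi+4e^{\lambda/2-K\delta}+o(1),$$

uniformly over protocols. Taking $N\to\infty$, then $K\to\infty$, then $\delta\to0$ proves Eq. (7).

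## Extended data

| Protocol | Coupled levels | Added qubits per node | $gT/\sqrt N$ | Relative $N$ at equal fidelity |
|---|---|---|---|---|
| Ladder with the couplings of Ref. [1] | 3 | 0 | 4.88 | 0.59 |
| Ideal ladder [2] | 3 | 0 | $\pi/\sqrt2=2.22$ | 1 |
| Two-level ladder, Eq. (3) | 2 | 0 | $\pi=3.14$ | 0.79 |
| Counted pumping, Eq. (4) | 2 | $O(\log N)$ | $2$ (optimal) | 1.07 |
| Counted pumping, Eq. (4) | 3 | $O(\log N)$ | $2/\sqrt3=1.15$ (optimal) | 1.55 |

Extended Data Table 1: **Leading-order comparison at large $N$.** Each protocol attains $P\simeq e^{-\kappa NT/3}$ when phonon loss is the only error. The first row uses the node-A values $g/2\pi=5.9$ MHz and $g_{ef}/2\pi=3.8$ MHz, which Ref. [1] chose for $N=2$. Stray emission, which penalizes the three-level rows in that device, is not included.
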